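\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\NN}{\mathrm{NN}_m}
\newcommand{\KR}{K^{(R)}}

\begin{document}
\title{Singular Fermi Surfaces in $d\ge3$: Optimal Regularity of the Counterterm and the Inversion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

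\begin{abstract}
\noindent
We study weakly interacting fermions whose Fermi surface contains Van Hove points, to all orders in perturbation theory. Suppose that the bordered Hessian of the dispersion relation has rank at least $m\ge3$ on the Fermi surface; at a nondegenerate saddle point this rank is the dimension $d$. For smooth dispersion relations we show that the counterterm $K$ is of class $C^s$ for all $s<m/2$, and that this exponent is optimal when $m=d$. For $m\ge5$ we solve the inversion equation $e+K(e)=E$, and show that the interacting Fermi surface can be made to pass through a Van Hove point. The same uniform inversion theorem is false in $d=3$, and in $d=4$ at saddle points of index one or three. In $d=3$ the equation can be solved up to an error $|\la|^{8-\veps}$, where $\la$ is the coupling constant, and the exponent $8$ cannot be improved.
\end{abstract}

\section{Introduction}

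A smooth dispersion relation on the Brillouin zone generically has saddle points, so at certain densities the Fermi surface of a noninteracting system is singular \cite{VH}. An interaction deforms the Fermi surface. Renormalized perturbation theory deals with this by prescribing the interacting dispersion relation $e$ and computing a counterterm $K(e)$. The expansion then describes the model whose bare dispersion relation is $E=e+K(e)$. To say something about a given model, one has to solve this equation for $e$. This is the inversion problem.

Feldman, Salmhofer and Trubowitz solved it for regular, strictly convex Fermi surfaces \cite{FST1,FST2,FST3,FST4}. The main step is to show that $K$ is $C^2$, so that the curvature of the surface survives an iteration. For surfaces with Van Hove points in $d\ge3$, Feldman and Salmhofer \cite[Theorem 1.1]{FS} proved that the self--energy and $K$ are $C^{1+\veps}$ to all orders, and that $e\mapsto e+K(e)$ is locally injective. They assume that $e$ is $C^3$, that its singular points are nondegenerate saddles, and that the set where the normal is within an angle $\beta$ of $\pm$ any given normal has area $O(\beta^\kappa)$. Their proof gives any
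\begin{equation}\label{eq:old}
\veps<\tfrac{d-2}{d+2}\,\tfrac{\kappa}{1+\kappa}.
\end{equation}
They leave open whether the inversion equation has a solution, and hence whether an interacting Fermi surface can contain a Van Hove point at all; see also \cite{FS2,S}. In this paper we find the optimal regularity of $K$ and use it to study the inversion problem.

We work at temperature zero in $d\ge3$, with the renormalization scheme of \cite{FS}. Let $\cB=\bR^d/2\pi\mathbb Z^d$, let $e:\cB\to\bR$, and let $\cF=\{e=0\}$. The propagator is
\[
C(k)=\frac{U(k)}{ik_0-e(\bk)},\qquad k=(k_0,\bk)\in\bR\times\cB .
\]
The ultraviolet cutoff $U$ is real, smooth, compactly supported, even in $k_0$, and equal to one near $\{0\}\times\cF$. It is held fixed when $e$ varies. Continuum models are included by placing the support of $U$ in a large torus. The density--density interaction is $\la v$, where $v$ is a measure on $\bX=\bR\times\mathbb Z^d$ and $\hat v$ is real and even in $k_0$ and in $\bk$.

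Put $(\ell G)(k)=G(0,\bk)$. In every graph, each proper two--legged one--particle irreducible (1PI) subgraph $G$ is replaced by $(1-\ell)G$. The sum of the resulting values of the two--legged 1PI graphs of order $n$ is $\Sigma_n$, and
\[
K_n=-\ell\Sigma_n,\qquad \KR(e)=\sum_{n=1}^R\la^nK_n(e).
\]
The $K_n$ are real. Values of graphs are defined by multiplying $C$ by an infrared cutoff $\chi_\eta=\chi((k_0^2+e^2)/\eta^2)$ and letting $\eta\to0$. Here $\chi$ is smooth, zero near $0$, and one on $[1,\infty)$.

We replace the geometric assumptions of \cite{FS} by a single one.

\medskip\noindent
{\bf Hypothesis $\NN$.} {\it There is a constant $Z_0$ such that, for all $\xi\in\bR^d$ and $\theta>0$,}
\[
\vol\big\{(\bk,\tau)\ \big|\ \tfrac12\le|\tau|\le2,\ |e(\bk)|\le\theta,\ |\tau\nabla e(\bk)-\xi|\le\theta\big\}\le Z_0\theta^m .
\]

\noindent
It allows degenerate and non--isolated Van Hove points. The assumptions of \cite{FS} imply it with $m=\min\{\kappa+2,d\}$. It also holds if the bordered Hessian
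\[
H_e=\begin{pmatrix}e''&\nabla e\\ \nabla e^{\,T}&0\end{pmatrix}
\]
has rank at least $m$ on $\cF$. At a regular point this rank is two plus the number of nonzero principal curvatures. At a Van Hove point it is the rank of $e''$. Throughout, $m>2$ and
\begin{equation}\label{eq:v}
\int(1+|X|)^{\max\{2,m/2\}}\,|v|(dX)<\infty .
\end{equation}

Section \ref{sec:line} verifies these statements about $\NN$ and bounds single lines in position space. Section \ref{sec:graphs} bounds arbitrary graphs by H\"older's inequality. Section \ref{sec:inv} treats the inversion problem and the lower bounds. To state the results, write $\jb\bx=1+|\bx|$ and $\|f\|_{A^s}=\sum_\bx\jb\bx^s|f_\bx|$, where the $f_\bx$ are the Fourier coefficients of $f$. Then $A^s\subset C^s$, and we normalize the $C^2$ norm so that $\|f\|_{C^2}\le\|f\|_{A^2}$.

\begin{theorem}\label{thm:reg}
Let $e\in C^r$, $r\ge2$, satisfy $\NN$. Let
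\[
1<\sigma<\min\{2,\tfrac m2\},\qquad \sigma\le s<\min\{\tfrac m2,3r-3\}.
\]
Then the following hold for every $n$.
\begin{enumerate}
\item $\Sigma_n$ exists and is $C^\sigma$ in frequency and momentum.
\item $\|\Sigma_n(k_0,\cdot)\|_{A^s}$ is bounded uniformly in $k_0$. In particular $K_n\in A^s$.
\item If all points of the segment from $e$ to $e'\in C^r$ satisfy $\NN$ with the same $Z_0$, then
$\|K_n(e)-K_n(e')\|_{A^0}\le{\rm const}\,\|e-e'\|_{A^0}$.
\end{enumerate}
The bounds depend on the dispersion relations only through $Z_0$ and their $C^r$ norms.
\end{theorem}

For the dispersion relations of \cite{FS}, this replaces \eqref{eq:old} by $\veps<\frac12\min\{\kappa,d-2,2\}$, which is a larger range whenever $\kappa\ge1$ or $d\le6$. For $d=3$ and $\kappa=1$ the threshold moves from $\frac1{10}$ to $\frac12$. For $m>4$ the counterterm has more than two derivatives even if $e$ has only two. This is what permits inversion.

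\begin{theorem}\label{thm:inv}
Let $E_0\in C^2$, and let $H_{E_0}$ have rank at least $m\in\{3,4,\dots\}$ on $\{E_0=0\}$. Fix $R$, $\veps>0$ and a sufficiently small $\delta>0$, and put $\cN=\{e\mid\|e-E_0\|_{C^2}\le2\delta\}$. There are $\la_0,A>0$ such that the following hold whenever $0<|\la|\le\la_0$ and $\|E-E_0\|_{C^2}\le\delta$.
\begin{enumerate}
\item If $m\ge5$, the equation $e+\KR(e)=E$ has exactly one solution $e\in\cN$, and $\|e-E\|_{C^2}\le A|\la|$. If $E$ is smooth, then $e\in C^s$ for all $s<m/2$.
\item If $m=3$, there is an $e\in\cN$ with $\|e+\KR(e)-E\|_{A^0}\le|\la|^{8-\veps}$. If $m=4$, the same holds with $|\la|^{1/\veps}$ on the right.
\item Suppose that $E_0$ has a nondegenerate critical point on its Fermi surface. Then there is a $\mu=O(\la)$ such that, for $E=E_0-\mu$, the function $e$ constructed in part 1 or 2 has a nondegenerate critical point of the same signature on its Fermi surface.
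\end{enumerate}
\end{theorem}

At a Van Hove point the rank is at most $d$, so part 1 needs $d\ge5$. The next theorem shows that this restriction is not an artifact of the proof.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:inv}, let $m=d$ and $R\ge2$, and let $E_0$ have a nondegenerate saddle point on its Fermi surface. Let the fermions have spin $\frac12$, and let $\hat v$ be smooth and independent of $k_0$, with $\hat v(0)\ne0$.
\begin{enumerate}
\item Every $C^2$ neighbourhood of $E_0$ contains a smooth $e$ such that $K_2(e)\notin C^s$ for all $s>d/2$.
\item Let $d=3$ and $\veps>0$. There are arbitrarily small $\la>0$ and smooth $E$ with $\|E-E_0\|_{C^2}\le\delta$ such that $\|e+\KR(e)-E\|_{A^0}>\la^{8+\veps}$ for all $e\in\cN$.
\item Let $d=4$ and let the saddle have index one or three. Then there are no $\la_0,A>0$ for which part 1 of Theorem \ref{thm:inv} holds, even if only existence and the bound on $e-E$ are required, and only for smooth $E$.
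\end{enumerate}
\end{theorem}

All three theorems apply to the Hubbard model on $\mathbb Z^d$ at the Van Hove levels $\mu=\pm(d-2)$, where $m=d$.

We do not decide whether the inversion equation is solvable for one fixed smooth $E$ in $d=3$ or $4$, with $\la_0$ allowed to depend on $E$. The saddle of index two in $d=4$ also remains open. Condition \eqref{eq:v} is a position space substitute for the assumption $\hat v\in C^2$ of \cite{FS}, and does not follow from it. The statements of \cite{FS} about correlation functions with four or more legs are not considered here.

The proofs use neither overlapping loops nor tree expansions, but several ingredients have precedents. Position space power counting in $d=3$ goes back to Magnen and Rivasseau \cite{MR}. Afchain, Magnen and Rivasseau \cite{AMR} used three line--disjoint paths to bound the self--energy. Erd\H os and Salmhofer \cite{ES} estimated Feynman integrals by $L^p$ norms of Fourier transforms of level surfaces. Partitions of four--valent graphs into spanning trees are familiar from $\phi^4$ theory \cite{PY}. Smoothing $C^2$ coefficients at the square root of the frequency is a device from the theory of wave equations \cite{Sm}.

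\section{Power counting bounds for a single line}\label{sec:line}

We write $a\lesssim b$ for $a\le{\rm const}\,b$. The norm of $\ell^p(\mathbb Z^d)$ is $\|\cdot\|_p$. Factors of $2\pi$ in Fourier transforms are suppressed.

\subsection{The no--nesting hypothesis and its consequences}

\begin{lemma}\label{le:NN}
\begin{itemize}
\item[(a)] If $E_0\in C^2$ and $H_{E_0}$ has rank at least $m$ on $\{E_0=0\}$, then all $e$ in a $C^2$ neighbourhood of $E_0$ satisfy $\NN$ with a common $Z_0$.
\item[(b)] The assumptions of \cite[Theorem 1.1]{FS} on $e$ imply $\NN$ with $m=\min\{\kappa+2,d\}$.
\item[(c)] If $e\in C^2$ satisfies $\NN$ with $m>2$, then $\vol\{|e|\le\veps\}\lesssim\veps$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider small $\theta$ and $\veps$.

(a) The Jacobian matrix of $\Psi(\bk,\tau)=(\tau\nabla e(\bk),e(\bk))$ has the same rank as $H_e$. Cover $\{E_0=0\}\times\{\frac12\le|\tau|\le2\}$ by finitely many small open boxes. On each box, some $m\times m$ submatrix of the Jacobian stays close to a fixed invertible matrix, for all $e$ near $E_0$. Freeze the other $d+1-m$ variables. The corresponding $m$ components of $\Psi$ then form a bi--Lipschitz map, so the preimage of a ball of radius $\theta$ has volume $O(\theta^m)$. Outside the boxes, $|e|$ is bounded below.

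(b) Near the singular points, the argument of (a) gives $O(\theta^d)$. Elsewhere, each $\bk$ in the set lies within $O(\theta)$ of a point $\omega\in\cF$ with $|\tau\nabla e(\omega)-\xi|\lesssim\theta$, and $|\nabla e(\omega)|$ is bounded below. The normals at any two such points $\omega$ agree up to sign and $O(\theta)$, so these points form a set of area $O(\theta^\kappa)$. For each $\omega$, both $\tau$ and the distance of $\bk$ from $\cF$ range over sets of length $O(\theta)$.

(c) Taking $\xi=0$ gives $\vol\{|e|\le\theta,\ |\nabla e|\le\theta\}\lesssim\theta^m$. So the part of $\{|e|\le\veps\}$ with $|\nabla e|\le\sqrt\veps$ has volume $O(\veps^{m/2})$. For dyadic $\rho\ge\sqrt\veps$, cover the part with $\rho<|\nabla e|\le2\rho$ by the cubes of a grid whose mesh is a small multiple of $\rho$. On each cube that is used, some partial derivative of $e$ has modulus $\gtrsim\rho$. Hence $\{|e|\le\veps\}$ occupies a fraction $O(\veps/\rho^2)$ of it. On these cubes $|e|+|\nabla e|\lesssim\rho$, so their total volume is $O(\rho^m)$. Finally, $\sum_{\rho\lesssim1}\veps\rho^{m-2}\lesssim\veps$.
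\end{proof}

\noindent{\bf Example.}
Let $e(\bk)=-\sum_i\cos k_i-\mu$. If exactly $c$ of the cosines are nonzero at $\bk\in\cF$, then $c\ge|\mu|$. If $c=d$, then $H_e$ has rank at least $d$. If $c<d$, then $\nabla e$ has a nonzero component in the kernel of $e''$, and the rank is $c+2$. So the rank is at least $\min\{d,\lceil|\mu|\rceil+2\}$. Part 1 of Theorem \ref{thm:inv} therefore applies for $d\ge5$ at all levels with $|\mu|>2$, Van Hove levels included.

\subsection{Fourier decay of shells around singular Fermi surfaces}

From now until the end of Section \ref{sec:graphs}, $e$, $\sigma$ and $s$ are as in Theorem \ref{thm:reg}. For $T\in\{1,2,4,\dots\}$ let
\begin{equation}\label{eq:FT}
F_T(\bx)=\int_\cB e^{i\bk\cdot\bx}\,b\big(Te(\bk)\big)\,d\bk,\qquad b(u)=\int\beta(\tau)e^{i\tau u}\,d\tau .
\end{equation}
Here $\beta$ is smooth and supported in $\frac12\le|\tau|\le2$, or in $|\tau|\le2$ if $T=1$. Constants may depend on bounds for the derivatives of $\beta$.

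\begin{proposition}\label{pr:shell}
There are $p\in(3,\infty)$ and $\gamma>1$, depending only on $m$, such that
\[
\|F_T\|_2\lesssim T^{-1/2},\qquad \|(T+|\bx|)^{s/3}F_T\|_3\lesssim T^{-1/3},\qquad \|F_T\|_p\lesssim T^{-\gamma}.
\]
\end{proposition}

\begin{proof}
The first bound follows from Plancherel's theorem and Lemma \ref{le:NN}(c).

Let $e_N$ have Fourier coefficients $\varphi(\bx/N)e_\bx$, where $\varphi\in C_0^\infty$ is real, even, and equal to one near $0$. With $N_0=T^{1/2}$ and $N$ running over $2^jN_0$,
\[
b(Te)=b(Te_{N_0})+\sum_{N>N_0}\int_0^1T(e_N-e_{N/2})\,b'\big(Tue_N+T(1-u)e_{N/2}\big)\,du .
\]
So $F_T=\sum_{N\ge N_0}\alpha_NF_{T,N}$, with $\alpha_{N_0}=1$ and $\alpha_N=TN^{-r}$ for $N>N_0$. Each $F_{T,N}$ is an average of integrals
\[
J(\bx)=\int e^{i\bk\cdot\bx}a(\bk)\,b\big(Tf(\bk)\big)\,d\bk
\]
with $b$ as in \eqref{eq:FT}. By the standard bounds for mollifiers,
\begin{gather*}
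|\partial^\nu a|\lesssim N^{|\nu|},\qquad |f-e|\lesssim N^{-2}\le T^{-1},\qquad |\nabla f-\nabla e|\lesssim N^{-1},\\
|\partial^\nu f|\lesssim N^{|\nu|-2}\quad\text{for }|\nu|\ge2 .
\end{gather*}
Put $L=\max\{N,T\}$. Then $|\partial^\nu(a\,b(Tf))|\lesssim L^{|\nu|}(1+T|e|)^{-2}$. By Lemma \ref{le:NN}(c),
\begin{equation}\label{eq:J1}
\|J\|_\infty\lesssim T^{-1},\qquad \|(1+|\bx|/L)^MJ\|_2\lesssim T^{-1/2}\quad\text{for every }M .
\end{equation}
We claim that also
\begin{equation}\label{eq:J2}
\|J\|_\infty\lesssim\theta^m,\qquad\theta=N/T,\qquad\text{for }N\le T .
\end{equation}
This is trivial if $T=1$. Otherwise write $J=\iint\beta a\,e^{iT\Phi}\,d\bk\,d\tau$ with $\Phi=\tau f(\bk)+\bk\cdot\bx/T$. Let $W=\nabla_{\bk,\tau}\Phi/\theta$. The operator
\[
(1+|W|^2)^{-1}\big(1-iN^{-1}W\cdot\nabla_{\bk,\tau}\big)
\]
leaves $e^{iT\Phi}$ unchanged. For $|\nu|\ge1$ we have $|(N^{-1}\partial)^\nu W|\lesssim T/N^2\le1$ and $|(N^{-1}\partial)^\nu(\beta a)|\lesssim1$. Integrating by parts $M>m$ times gives
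\[
|J|\lesssim\iint_{\frac12\le|\tau|\le2}(1+|W|)^{-M}\,d\bk\,d\tau .
\]
Since $\nabla\Phi=(\tau\nabla e+\bx/T,\,e)+O(\theta)$, Hypothesis $\NN$ bounds the volume of $\{|W|\le2^j\}$ by a constant times $(2^j\theta)^m$. This proves \eqref{eq:J2}.

By \eqref{eq:J1}, $\|(T+|\bx|)^{s/3}J\|_3^3\lesssim T^{-1}L^s\|J\|_\infty$. The second bound of the proposition thus follows once we show $\sum_N(\alpha_N^3L^s\|J\|_\infty)^{1/3}\lesssim1$. There are three cases.
\begin{itemize}
\item[$\circ$] For $N=N_0$, the bracket is $O(T^{s-m/2})$.
\item[$\circ$] For $N_0<N\le T$, it is $O(T^{3+s-m}N^{m-3r})$. Checking the two endpoints bounds this by $T^{s-m/2}+T^{3+s-3r}$. Both exponents are negative, and there are $O(\log2T)$ terms.
\item[$\circ$] For $N>T$, it is $O(T^2N^{s-3r})$. The cube roots sum to $O(T^{(2+s-3r)/3})$.
\end{itemize}

For the last bound, note that $\alpha_N\le T/N^2$. For $N\le T$, a geometric mean of \eqref{eq:J1} and \eqref{eq:J2} gives $\|J\|_\infty\lesssim\theta^2T^{-1+2/m}$. For $N>T$ use \eqref{eq:J1}. Hence $\|F_T\|_\infty\lesssim T^{-2+2/m}\log2T$. As $2-2/m>1$, interpolation with the $\ell^2$ bound gives the claim for large $p$.
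\end{proof}

\subsection{Bounds on propagators}

For a function $f(t,\bx)$ on $\bX$ define
\begin{align*}
\tn f=\sup_t\Big\{&\jb t^{1/2}\|f(t)\|_2+\jb t^{(1+\sigma)/3}\|f(t)\|_3\\
&+\jb t^{1/3}\|\jb\bx^{s/3}f(t)\|_3+\jb t\,\|f(t)\|_p\Big\}.
\end{align*}
Choose $u\in C_0^\infty(\bR^2)$ with $u(k_0,e(\bk))=1$ on the support of $U$. For $j\ge0$, let $P_j$ be the position space kernel of $\pi_j(k_0,e(\bk))$, where
\[
\pi_j(\omega,E)=u(\omega,E)\,\chi_\eta^{\,j+1}\,\frac{(i\omega)^j}{(i\omega-E)^{j+1}}
\]
and $\chi_\eta$ now stands for $\chi((\omega^2+E^2)/\eta^2)$.

\begin{lemma}\label{le:P}
Uniformly in $0<\eta\le1$, we have $\tn{P_j}\lesssim1$. For $e,e'$ as in part 3 of Theorem \ref{thm:reg}, the corresponding kernels obey
\[
\sup_t\|P_j(t)-P'_j(t)\|_p\lesssim\|e-e'\|_{A^0}.
\]
As $\eta\to0$, $P_j$ converges pointwise.
\end{lemma}

\begin{proof}
We have $|\partial^\nu\pi_j|\lesssim|(\omega,E)|^{-1-|\nu|}$. A dyadic decomposition in $|(\omega,E)|$ shows that the Fourier transform $g(t,\tau)$ of $\pi_j$ obeys $|\partial_\tau^lg|\lesssim(1+|t|+|\tau|)^{-1-l}$ for all $l$. Insert a dyadic partition of unity in $\tau$ into
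$P_j(t,\bx)=\iint g(t,\tau)e^{i\bk\cdot\bx+i\tau e(\bk)}\,d\tau\,d\bk$. This gives
\[
P_j(t,\bx)=\sum_T\frac T{T+|t|}\,F_T(\bx),
\]
where $F_T$ has the form \eqref{eq:FT}, with $\beta$ depending on $t$, $T$ and $\eta$ but uniformly bounded in every $C^l$. The sum $\sum_TT^a/(T+|t|)$ is $O(\jb t^{a-1})$ for $0<a<1$ and $O(\jb t^{-1})$ for $a<0$. Apply this, with Proposition \ref{pr:shell}, for $a=\frac12,\ \frac{2-\sigma}3,\ \frac23$ and $1-\gamma$. These four cases bound the four terms of $\tn{P_j}$.

With $h=e'-e$ we have $b(Te')-b(Te)=Th\int_0^1b'(T(e+uh))\,du$. Multiplication by $h$ is convolution with an $\ell^1$ sequence. So $F_T$ changes by $O(T^{1-\gamma}\|h\|_{A^0})$ in $\ell^p$, which is summable over $T$.

Pointwise convergence follows by dominated convergence, since $|ik_0-e|^{-1}$ is locally integrable by Lemma \ref{le:NN}(c).
\end{proof}

\section{Power counting for general diagrams}\label{sec:graphs}

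We regard each interaction line as a four--legged vertex. The position space kernel of a two--legged graph $G$ is a measure on $\bX$, also denoted $G$. We put
\[
\|G\|_{\sigma,s}=\int\big(\jb t^\sigma+\jb\bx^s\big)\,|G|(dX).
\]

\subsection{Skeleton graphs}

A skeleton is a two--legged 1PI graph without proper two--legged subgraphs. We use the theorem of Nash-Williams and Tutte \cite{NW,T}: a finite multigraph has two line--disjoint spanning trees if every partition of its vertices into $q$ classes is crossed by at least $2(q-1)$ lines.

\begin{lemma}\label{le:Holder}
Let $G$ be a skeleton with vertices $1,\dots,n$, where $n\ge2$.
\begin{itemize}
\item[(a)] Any two vertices are joined by three line--disjoint paths.
\item[(b)] Let $l_1,l_2,l_3$ be distinct lines, and let $p_{l_1},p_{l_2},p_{l_3}\in(2,\infty)$ have reciprocals summing to one. Put $p_l=2$ for all other lines. Then, with $X_1=0$,
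\[
\int\prod_{l=(j,j')}|f_l(X_j-X_{j'})|\ dX_2\cdots dX_n\le\prod_l\|f_l\|_{L^{p_l}(\bX)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Join the two external legs to obtain a four--regular graph $\hat G$. Every cut of $\hat G$ has a positive even number of lines. A cut with two lines that contains the new line would make $G$ one--particle reducible. A cut with two lines that does not contain it would cut off a proper two--legged subgraph. So every cut of $\hat G$ has at least four lines, and every cut of $G$ has at least three. Menger's theorem gives (a).

A partition into $q\ge2$ classes is crossed by at least $2q$ lines of $\hat G$, hence by at least $2q-2$ lines of $G-l_i$. As $G-l_i$ has $2n-2$ lines, it is the disjoint union of two spanning trees. This yields six trees $\mathcal T$, counted with multiplicity. Give the two that belong to $l_i$ the weight $c_{\mathcal T}=\frac12-1/p_{l_i}$. The six weights sum to one, and the trees containing a line $l$ have total weight $1/p_l$. Therefore
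\[
\prod_l|f_l|=\prod_{\mathcal T}\Big(\prod_{l\in\mathcal T}|f_l|^{p_l}\Big)^{c_{\mathcal T}} .
\]
Apply H\"older's inequality. The integral over each tree factorizes, and (b) follows.
\end{proof}

\begin{proposition}\label{pr:skel}
Let $G$ be a skeleton whose lines carry kernels $f_l$.
\begin{itemize}
\item[(a)] For $0<\vartheta<1$, $\ \|G\|_{\vartheta\sigma,\vartheta s}\lesssim\prod_l\tn{f_l}$.
\item[(b)] There is a $\zeta>0$, independent of $G$, such that for any line $l_1$
\[
\int\jb t^\zeta|G|(dX)\lesssim\sup_t\|f_{l_1}(t)\|_p\prod_{l\ne l_1}\tn{f_l}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
If $G$ has one vertex, both bounds follow from \eqref{eq:v} and $\sup|f|\le\sup_t\|f(t)\|_p$. So let $n\ge2$, and normalize the norms on the right to be one. The legs of vertex $j$ sit at $X_j$ or $X_j+Y_j$, where $Y_j$ is integrated against $v$. We first fix the $Y_j$.

(a) The function $\rho(X)=|t|^{\sigma/s}+|\bx|$ is subadditive, and $(1+\rho)^s$ is comparable to $\jb t^\sigma+\jb\bx^s$. Put $y=1+\sum_j\rho(Y_j)$ and $D_i=2^{i+2}ny$. Split the integration according to the diameter $\max\rho(X_j-X_{j'})$. Let $\Omega_0$ be the region where it is at most $D_0$. For $i\ge1$, let $\Omega_i$ be the region where it lies in $(D_i/2,D_i]$.

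On $\Omega_i$, the argument of every $f_l$ and the difference of the external points have $\rho\le2D_i$. If $i\ge1$, Lemma \ref{le:Holder}(a) provides three distinct lines whose arguments have $\rho\ge D_i/2n-y\ge D_i/4n$. We sum over the finitely many choices of these lines. By the definition of $\tn\cdot$, with $D=D_i$,
\[
\int_{\rho\le2D}\big(|f_l|^2+|f_l|^3\big)\lesssim\log D,\qquad
\int_{D/4n\le\rho\le2D}|f_l|^3\lesssim D^{-s}\log D .
\]
Use Lemma \ref{le:Holder}(b) with exponent $3$ on the three long lines, or on any three lines if $i=0$. The integral of $\prod|f_l|$ over $\Omega_i$ is then $O(D_i^{-s}\log^nD_i)$ for $i\ge1$ and $O(\log^nD_0)$ for $i=0$. Multiplying by the weight $O(D_i^{\vartheta s})$ and summing over $i$ gives
\[
O\big(y^{\vartheta s}\log^n2y\big)\lesssim\prod_j(1+|Y_j|)^s,
\]
which is integrable by \eqref{eq:v}.

(b) Repeat the argument with $\rho(X)=|t|$. Define $p'\in(2,3)$ by $1/p+2/p'=1$. Since $(1+\sigma)/3>\frac12$, interpolation between $\ell^2$ and $\ell^3$ gives $\|f_l(t)\|_{p'}\lesssim\jb t^{-\gamma'}$ for $l\ne l_1$, with some $\gamma'>\frac12$. For $i\ge1$, at least two of the three long lines differ from $l_1$. Give these two the exponent $p'$, and give $l_1$ the exponent $p$. The integral over $\Omega_i$ is at most a constant times
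\[
D_i^{1/p}\big(D_i^{1/p'-\gamma'}\big)^2\log^nD_i=D_i^{1-2\gamma'}\log^nD_i .
\]
The integral over $\Omega_0$ is $O(D_0^{1/p}\log^nD_0)$. For $0<\zeta<\min\{2\gamma'-1,\frac12\}$ the weighted sum over $i$ is $O(y)$, which is again integrable.
\end{proof}

\subsection{Two--legged insertions}

\begin{lemma}\label{le:Z}
Let $\|G\|_{\sigma,s}\le1$. Then $(1-\ell)G=ik_0Z$ in momentum space, where the kernel of $Z$ obeys
\begin{gather}
\|Z(t)\|_1\le|G|\{X'\mid|t'|\ge|t|\},\label{eq:Z0}\\
\|Z(t)\|_1\lesssim\jb t^{-\sigma},\qquad\|\jb\bx^{s/3}Z(t)\|_1\lesssim\jb t^{-2\sigma/3}.\label{eq:Z}
\end{gather}
Any kernel that obeys \eqref{eq:Z} satisfies $\tn{Z*f}\lesssim\tn f$.
\end{lemma}

\begin{proof}
Since $e^{-ik_0t'}-1=-ik_0\int_0^{t'}e^{-ik_0t}dt$, we can take $Z(t,\bx)=-G((t,\infty)\times\{\bx\})$ for $t>0$ and $Z(t,\bx)=G((-\infty,t)\times\{\bx\})$ for $t<0$. This gives \eqref{eq:Z0}. It also gives \eqref{eq:Z}, because $\jb t^{2\sigma/3}\jb\bx^{s/3}\le\jb t^\sigma+\jb\bx^s$.

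For the last claim use Young's inequality in $\bx$, and in $t$ the elementary bound
\begin{equation}\label{eq:conv}
\jb\cdot^{-a}*\jb\cdot^{-b}\lesssim\jb\cdot^{-c}\qquad\text{if }0\le c\le\min\{a,b\}\text{ and }c<a+b-1 .
\end{equation}
Taking $a=\sigma$ and $b=c\in\{\frac12,\frac{1+\sigma}3,1\}$ handles the three terms of $\tn{Z*f}$ without a spatial weight. In the remaining term, $\jb\bx^{s/3}\lesssim\jb{\bx'}^{s/3}+\jb{\bx-\bx'}^{s/3}$ puts the weight on $f$ or on $Z$. In the first case take $a=\sigma$ and $b=c=\frac13$. In the second take $a=\frac{2\sigma}3$, $b=\frac{1+\sigma}3$ and $c=\frac13$, which is allowed because $\sigma>1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:reg}}

Every renormalized two--legged 1PI graph is a skeleton whose lines are strings
\[
C\,(1-\ell)G_1\,C\cdots(1-\ell)G_j\,C,\qquad j\ge0,
\]
where the $G_i$ are renormalized two--legged 1PI graphs of lower order. With the infrared cutoff in place, the kernel of such a string is
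\begin{equation}\label{eq:string}
(U^{j+1})^\vee*Z_1*\dots*Z_j*P_j ,
\end{equation}
where $Z_i$ is associated with $G_i$ by Lemma \ref{le:Z}. The first factor is rapidly decreasing and so obeys \eqref{eq:Z}.

\medskip\noindent{\it Uniform bounds.}
We show by induction on the order that $\|G\|_{\sigma,s}\lesssim1$, uniformly in $\eta$, for all pairs $(\sigma,s)$ allowed in the theorem. Given such a pair, choose $\vartheta<1$ so that $(\sigma/\vartheta,s/\vartheta)$ is also allowed. For this larger pair, the inductive hypothesis and Lemmas \ref{le:P} and \ref{le:Z} bound $\tn\cdot$ for every string. Proposition \ref{pr:skel}(a) completes the step. For $\eta>0$ the position space integral agrees with the momentum space Feynman integral, as one sees by multiplying every line by $e^{-\epsilon|X|^2}$ and letting $\epsilon\to0$.

\medskip\noindent{\it Removal of the cutoff.}
We show by induction that $G$ converges in total variation as $\eta\to0$. If this holds for the $G_i$, then the $Z_i$ converge in $L^1(\bX)$ by \eqref{eq:Z0} and \eqref{eq:Z}. As $P_j$ converges boundedly and pointwise, so does \eqref{eq:string}. For fixed $Y_1,\dots,Y_n$, each region $\Omega_i$ in the proof of Proposition \ref{pr:skel}(a) has finite measure, so the integrand converges in $L^1(\Omega_i)$. The bounds in that proof dominate the sum over $i$ and the integral over the $Y_j$. Hence $G$ converges. The limit obeys $\|G\|_{\sigma,s}\lesssim1$, which implies parts 1 and 2.

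\medskip\noindent{\it Dependence on $e$.}
Let $\Delta$ denote the difference between the values at $e$ and $e'$, and put $h=\|e-e'\|_{A^0}$. We show by induction that $\int\jb t^\zeta|\Delta G|\lesssim h$, uniformly in $\eta$. Telescope the difference of two strings \eqref{eq:string}.
\begin{itemize}
\item[$\circ$] In one term, $\Delta P_j$ is convolved with $L^1$ kernels. Its $\ell^p$ norm is $O(h)$ for all $t$, by Lemma \ref{le:P}.
\item[$\circ$] In each other term, some $\Delta Z_i$ is convolved with a kernel $f$ with $\tn f\lesssim1$. By \eqref{eq:Z0} and the inductive hypothesis, $\|\Delta Z_i(t)\|_1\lesssim h\jb t^{-\zeta}$. Also $\|f(t)\|_p\lesssim\jb t^{-1}$. By \eqref{eq:conv} with $c=0$, the $\ell^p$ norm of this term is $O(h)$ for all $t$.
\end{itemize}
Now telescope over the lines of the skeleton and apply Proposition \ref{pr:skel}(b). This completes the induction. Part 3 follows, because $\|\ell\Delta G\|_{A^0}\le\int|\Delta G|$. \qed

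\section{The inversion problem}\label{sec:inv}

Write $K=\KR$. We take $\delta$ so small that Lemma \ref{le:NN}(a) applies on the convex set $\cN$. By Theorem \ref{thm:reg} with $r=2$, for $e,e'\in\cN$, $|\la|\le1$ and $s<\min\{m/2,3\}$,
\begin{equation}\label{eq:KK}
\|K_n(e)\|_{A^s}\lesssim1,\qquad\|K(e)-K(e')\|_{A^0}\lesssim|\la|\,\|e-e'\|_{A^0}.
\end{equation}
Moreover $\|K_1(e)\|_{A^2}\lesssim1$ by \eqref{eq:v}, since the first order graphs have one vertex and a bounded line. Let $\Pi_N$ be the restriction to the Fourier modes with $|\bx|\le N$. If also $s\le2$, then
\begin{equation}\label{eq:PiN}
\begin{aligned}
\|\Pi_NK(e)\|_{A^2}&\lesssim|\la|+\la^2N^{2-s},\\
\|(1-\Pi_N)K(e)\|_{A^0}&\lesssim|\la|N^{-2}+\la^2N^{-s}.
\end{aligned}
\end{equation}

\subsection{The proof of Theorem \ref{thm:inv}}

We may assume that $\veps$ is small. Choose $N$ as follows.
\begin{itemize}
\item[$\circ$] If $m\ge5$, let $N=\infty$. Then $\|K(e)\|_{A^2}\le A|\la|$ by \eqref{eq:KK}.
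\item[$\circ$] If $m=4$, let $N=|\la|^{-1/\veps}$ and take $s$ close to $2$.
\item[$\circ$] If $m=3$, let $N=|\la|^{-4+\veps/2}$ and take $s$ close to $\frac32$.
\end{itemize}
In each case $\sup_{\cN}\|\Pi_NK\|_{A^2}\to0$ as $\la\to0$. The set of real $u$ with $\|u\|_{A^2}\le\delta$ is complete in the metric of $A^0$, by Fatou's lemma. For small $\la$, the map $u\mapsto-\Pi_NK(E+u)$ sends this set to itself, and it is a contraction by \eqref{eq:KK}. Let $u$ be its fixed point and $e=E+u$. Then
\[
e+K(e)-E=(1-\Pi_N)K(e),
\]
and \eqref{eq:PiN} gives part 2.

For $m\ge5$ the right side vanishes. Any solution $e\in\cN$ has $\|e-E\|_{A^2}=\|K(e)\|_{A^2}\le\delta$, so it is the one just constructed. If $E$ is smooth and $e\in C^r$, then $e=E-K(e)\in C^s$ for all $s<\min\{m/2,3r-3\}$. Iterating from $r=2$ completes part 1.

For part 3, note that if $\delta$ is small, every $f\in\cN$ has exactly one critical point near the given one, and it is nondegenerate with the same signature. Let $c(f)$ be its critical value. Along a segment $f_t$, the derivative of $c(f_t)$ is the value of $\partial_tf_t$ at the critical point. Hence $|c(f)-c(f')|\le\|f-f'\|_\infty$.

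For $|\mu|\le\delta$, let $u_\mu$ be the fixed point for $E=E_0-\mu$. By \eqref{eq:KK},
\[
\|u_\mu\|_{A^0}\lesssim|\la|,\qquad\|u_\mu-u_{\mu'}\|_{A^0}\lesssim|\la||\mu-\mu'|.
\]
Since $c(E_0)=0$, the map $\mu\mapsto c(E_0+u_\mu)$ is a contraction of $[-\delta,\delta]$ with values $O(\la)$. At its fixed point, $c(E_0-\mu+u_\mu)=0$. \qed

\subsection{The second order counterterm of a cone}

The lower bounds come from three momenta that lie on one generator of an exactly conical Fermi surface.

\begin{proposition}\label{pr:cone}
Under the hypotheses of Theorem \ref{thm:sharp}, every $C^2$ neighbourhood of $E_0$ contains a smooth $e_0$ for which there are linear functionals $\Lambda_\Xi$, $\Xi\ge1$, with
\begin{gather}
|\Lambda_\Xi f|\lesssim\Xi^{-s}\|f\|_{C^s}\quad\text{for each }s\ge0,\label{eq:La1}\\
\limsup_{\Xi\to\infty}\,\Xi^{d/2}|\Lambda_\Xi K_2(e_0)|>0.\label{eq:La2}
\end{gather}
If $d=4$ and the index is one or three, the neighbourhood also contains a smooth $e_0$ with $K_2(e_0)\notin C^{1,1}$.
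\end{proposition}

\begin{proof}
{\it Step 1: localization.}
Translate the saddle to $\bk=0$. In suitable linear coordinates $\bk=(a,z,y)\in\bR\times\bR\times\bR^{d-2}$, the quadratic part of $E_0$ is $Q=2az+B(y)$ with $B$ nondegenerate. Cutting off the Taylor remainder and smoothing gives a smooth $e_*$, as close to $E_0$ in $C^2$ as we like, that equals $Q$ near $0$.

Fix $b>0$ so small that near the points $(3b,0,0)$, $(-b,0,0)$, $(2b,0,0)$ we have $e_*=Q$, $\hat v\ne0$, and $U=1$ for small $k_0$. Let $\phi_0(z)\ge0$ be a cutoff with small support that equals one near $z=0$. Let $\phi_1,\phi_2,\phi_3\ge0$ be smooth functions of $(a,y)$, positive at $(3b,0)$, $(-b,0)$, $(2b,0)$ respectively. Take their supports so small that $Q$ is bounded away from zero where $\phi_i\ne0$ and $\phi_0\ne1$. For small $\epsilon>0$ and $I\subset\{1,2,3\}$ put
\[
e_I=e_*\Big(1+\epsilon\sum_{i\in I}\phi_0\phi_i\Big),\qquad S=\sum_I(-1)^{3-|I|}K_2(e_I).
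\]
All eight $e_I$ lie in the given neighbourhood. It therefore suffices to prove the assertions with $S$ in place of $K_2(e_0)$.

The first order self--energy does not depend on frequency, so the renormalized second order graphs with an insertion vanish. Up to a nonzero real constant, $K_2(\bq)$ is the value at $q_0=0$ of
\[
\int\big[2\hat v(q-p_1)^2-\hat v(q-p_1)\hat v(q-p_2)\big]\,C(p_1)C(p_2)C(p_1+p_2-q)\,dp_1dp_2 .
\]
The propagator of $e_I$ is that of $e_*$ plus $\sum_{i\in I}\delta_i$, where $\delta_i$ is supported in the support of $\phi_0\phi_i$. Only terms containing each $\delta_i$ once survive in $S$. For $\bq$ near $0$, momentum conservation forces $\delta_3$ onto the third line. So, up to a nonzero real constant,
\[
S(\bq)=\int V\,\delta_1(p_1)\,\delta_2(p_2)\,\delta_3(p_1+p_2-q)\,dp_1dp_2 ,
\]
where $V=v_1^2-v_1v_2+v_2^2>0$ and $v_i=\hat v(\bq-\bp_i)$.

\medskip\noindent{\it Step 2: the frequency integrals.}
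Up to a sign, the time kernel of $(ik_0-E)^{-1}$ is $c(t,E)=\operatorname{sgn}(t)\,1(tE>0)\,e^{-tE}$. Put $\gamma_i=1+\epsilon\phi_i(a,y)$. The function
\[
\delta_i-\phi_0\big[(ik_0-\gamma_iQ)^{-1}-(ik_0-Q)^{-1}\big]
\]
is smooth, compactly supported in $\bk$, and $O(k_0^{-2})$ with all its derivatives. A term of $S$ containing such a remainder is smooth in $\bq$, because $\bq$ can be routed through that line. We discard these terms.

Write $\bp_i=(a_i,z_i,y_i)$, with $\bp_3=\bp_1+\bp_2-\bq$, and $Q_i=Q(\bp_i)$. The frequency integrals then give
\[
H(Q_1,Q_2,Q_3)=\int D_1(t,Q_1)D_2(t,Q_2)D_3(-t,Q_3)\,dt,
\]
where $D_i(t,Q)=c(t,\gamma_iQ)-c(t,Q)$. For fixed $\gamma_i$, the function $H$ is homogeneous of degree $-1$ and bounded on the unit sphere of $\bR^3$.

The Fourier transform of $c(t,\gamma Q)$ in $Q$, with dual variable $\upsilon$, is $(\gamma t+i\upsilon)^{-1}$. So where $\upsilon_1\upsilon_2\upsilon_3\ne0$, the transform $\hat H(\upsilon)$ is smooth. It is the mixed third difference, from $(1,1,1)$ to $(\gamma_1,\gamma_2,\gamma_3)$, of
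\begin{equation}\label{eq:res}
\int\frac{dt}{(\gamma_1t+i\upsilon_1)(\gamma_2t+i\upsilon_2)(-\gamma_3t+i\upsilon_3)} .
\end{equation}
Let $\upsilon(\xi)=\xi\,(\frac1{2a_1},\frac1{2a_2},-\frac1{2a_3})$ with $\xi>0$, and let $u_i=2|a_i|\gamma_i$. Since $a_1,a_3>0>a_2$, the only pole in the upper half plane is $t=i\xi/u_2$. So \eqref{eq:res} equals
\[
\frac{16\pi i\,|a_1a_2a_3|}{\xi^2}\ \frac{u_2}{(u_1+u_2)(u_2+u_3)} .
\]
Applying $\partial_{u_1}\partial_{u_2}\partial_{u_3}$ to the last fraction gives a positive multiple of
\[
\frac1{u_2}-\frac2{u_1+u_2}-\frac2{u_2+u_3},
\]
which is negative when $u_1:u_2:u_3$ is close to $3:1:2$. Hence $\hat H(\upsilon(\xi))=-i\xi^{-2}h$, where $h$ is a smooth function of $a_1,a_2,y_1,y_2$ comparable to $\phi_1\phi_2\phi_3$.

\medskip\noindent{\it Step 3: stationary phase.}
Restrict to $\bq=(0,z,0)$, and multiply by a cutoff $\psi_0(z)\ge0$ with small support and $\psi_0(0)=1$. Let $\hat S(\xi)$ be the Fourier transform in $z$ of the product. At fixed $a_i$ and $y_i$, change variables from $(z_1,z_2,z)$ to $(Q_1,Q_2,Q_3)$. Using $a_3=a_1+a_2$ and $y_3=y_1+y_2$, we find
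\[
z=\frac{Q_1}{2a_1}+\frac{Q_2}{2a_2}-\frac{Q_3}{2a_3}+\Big|\frac{a_1a_2}{2a_3}\Big|B(w),\qquad w=\frac{y_1}{a_1}-\frac{y_2}{a_2}.
\]
So the integral over the $Q_i$ is the Fourier transform, at $\upsilon(\xi)$, of $H$ times a smooth, nonnegative, compactly supported amplitude. This is the convolution of $\hat H$ with a Schwartz function. As $\hat H$ is homogeneous of degree $-2$ and smooth near the ray of $\upsilon(\xi)$, the result is the amplitude at $Q_i=0$ times $\hat H(\upsilon(\xi))$, plus $O(\xi^{-3})$. The error bound persists under differentiation in the $a_i$ and $y_i$.

The remaining phase is a nondegenerate quadratic form in $w\in\bR^{d-2}$. Let $\varsigma$ be the number of positive minus the number of negative eigenvalues of $B$, or equivalently of $Q$. Stationary phase in $w$ gives
\begin{equation}\label{eq:asy}
\hat S(\xi)=c_0\,i\,e^{-i\pi\varsigma/4}\,\xi^{-1-d/2}+O(\xi^{-2-d/2}),\qquad\xi\to+\infty .
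\end{equation}
The constant $c_0$ is real and nonzero. Indeed, it is the integral over $w=0$ of a function of one sign that is nonzero at $a_1=3b$, $a_2=-b$, $y_1=y_2=0$.

Choose a nonzero $\psi\ge0$ in $C_0^\infty((1,2))$, and put
\[
\Lambda_\Xi f=\iint\psi(\xi/\Xi)\,e^{-i\xi z}\,\psi_0(z)f(0,z,0)\,dz\,d\xi .
\]
Then \eqref{eq:La1} is the usual Littlewood--Paley bound, and \eqref{eq:asy} gives $|\Lambda_\Xi S|\gtrsim\Xi^{-d/2}$ for large $\Xi$.

Finally let $d=4$ and $\varsigma=\pm2$. The coefficient in \eqref{eq:asy} is then real. As $S$ is real, $\xi^2\hat S(\xi)=c_1|\xi|^{-1}+O(\xi^{-2})$ for both signs of $\xi$, with $c_1\ne0$. So the second derivative of $\psi_0S$, mollified at scale $1/\Xi$, grows like $\log\Xi$ at $z=0$. Hence $S\notin C^{1,1}$.
\end{proof}

When $E_0$ is the Hubbard band at $\mu=\pm(d-2)$, the functions $e_I$ satisfy the hypotheses of \cite[Theorem 1.1]{FS}. The no--nesting condition holds near the saddles by \cite[Proposition 3.1]{FS}, and elsewhere because some principal curvature is nonzero. So the exponent $d/2$ cannot be improved within that class either.

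\subsection{The proof of Theorem \ref{thm:sharp}}

Part 1 is immediate from \eqref{eq:La1} and \eqref{eq:La2}. In parts 2 and 3, take $e_0$ from Proposition \ref{pr:cone} with $\|e_0-E_0\|_{C^2}\le\delta/2$.

\medskip\noindent{\it Part 2.}
It suffices to prove the claim with $2\veps$ in place of $\veps$, for $\veps<\frac14$. Let $\Xi\to\infty$ along a sequence on which $|\Lambda_\Xi K_2(e_0)|\gtrsim\Xi^{-3/2}$. Define $\la>0$, $N$ and $E$ by
\[
\Xi=\la^{-4-\veps},\qquad N=\la^{-4+\veps},\qquad E=e_0+\Pi_NK(e_0).
\]
Then $E$ is smooth. By \eqref{eq:PiN}, with $s$ close to $\frac32$, we have $E\to e_0$ in $C^2$ and $\|(1-\Pi_N)K(e_0)\|_{A^0}\lesssim\la^{8-2\veps}$.

Suppose that $e\in\cN$ and that $g=e+K(e)-E$ has $\|g\|_{A^0}\le\la^{8+2\veps}$. Then
\[
e-e_0=g-\big(K(e)-K(e_0)\big)-(1-\Pi_N)K(e_0).
\]
All terms on the right lie in $A^0$. So \eqref{eq:KK} gives $\|e-e_0\|_{A^0}\lesssim\la^{8-2\veps}$, and then $\|K(e)-K(e_0)\|_{A^0}\lesssim\la^{9-2\veps}$. Apply $\Lambda_\Xi$ to the identity
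\[
K(e_0)=g+(E-e)-\big(K(e)-K(e_0)\big).
\]
Since $E-e$ is bounded in $C^2$, \eqref{eq:La1} shows that the right side gives
\[
O\big(\la^{8+2\veps}+\Xi^{-2}+\la^{9-2\veps}\big)=O(\la^{8+2\veps}).
\]
On the left, the second order term has modulus $\gtrsim\la^2\Xi^{-3/2}=\la^{8+3\veps/2}$. The other orders contribute $O(\la\Xi^{-2}+\la^3\Xi^{-s})$, which is of smaller order if $s$ is close to $\frac32$. This is a contradiction for small $\la$.

\medskip\noindent{\it Part 3.}
Here we take $e_0$ with $K_2(e_0)\notin C^{1,1}$. Suppose that $\la_0$ and $A$ exist. Let $0<|\la|\le\la_0$ be so small that $A|\la|\le\delta/2$ and that the Lipschitz constant in \eqref{eq:KK} is at most $\frac14$.

Start from $E_1=e_0$. Given $E_j$, let $e_j\in\cN$ be a solution for $E_j$ with $\|K(e_j)\|_{C^2}=\|E_j-e_j\|_{C^2}\le A|\la|$. Put $E_{j+1}=e_0+\varphi_j*K(e_j)$, where $\varphi_j$ is a smooth probability density so concentrated that
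\[
\|\varphi_j*K(e_j)-K(e_j)\|_{A^0}\le2^{-j}.
\]
Then $E_{j+1}$ is smooth and within $\delta$ of $E_0$, so the construction continues.

The numbers $d_j=\|e_j-e_0\|_{A^0}$ are finite. From $e_{j+1}-e_0=\varphi_j*K(e_j)-K(e_{j+1})$ we get
\[
d_{j+1}\le\tfrac14(d_j+d_{j+1})+2^{-j}.
\]
Hence $d_j\to0$, and $K(e_j)\to K(e_0)$ uniformly. As the $K(e_j)$ are bounded in $C^2$, it follows that $K(e_0)\in C^{1,1}$. This holds for all small $\la\ne0$, and $K(e_0)$ is a polynomial in $\la$. So $K_2(e_0)\in C^{1,1}$, a contradiction. \qed

\end{document}
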